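# Tree Unfoldings and Unification Types of Intermediate Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a condition on finite frames, the *unfolding property*, which determines the unification type of every intermediate logic of finite width and of every logic of depth at most three. Such a logic has unitary or finitary unification if it has the property, and nullary unification otherwise. This extends the classification of hereditary finitary logics, due to Dzik, Kost and Wojtylak, to the non-hereditary ones in these classes. The non-nullary logics of a given finite width form finitely many intervals. There are countably many finitary logics of depth three, but continuum many of depth four. Almost every finite frame determines a logic with nullary unification.

## 1. Introduction.

A unifier of a formula in a logic $\mathsf L$ is a substitution which turns the formula into a theorem of $\mathsf L$. Unifiers are pre-ordered by generality. Unification in $\mathsf L$ is unitary, finitary or infinitary according to the size of the minimal complete sets of unifiers, and it is nullary if some unifiable formula has no such set. As in [4], we call unification *good* if it is unitary or finitary.

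Ghilardi [8] proved that unification is finitary in $\mathsf{INT}$ and unitary in $\mathsf{KC}$. In [9] he showed that it is good in the logics $\mathsf H_d\mathsf B_n$ of bounded depth and branching, and he found the first intermediate logics where it is not. Dzik, Kost and Wojtylak [3, 4] characterized the locally tabular logics with good unification by means of mappings between Kripke models. Their condition quantifies over all substitutions in any number of variables, and each application needs its own construction.

The main classification in [4] concerns logics *all of whose extensions* have good unification. These are exactly the logics contained in none of the four nullary logics
$$\mathsf L(\mathfrak G_3),\qquad \mathsf L(\mathfrak G_3+),\qquad \mathsf L(\mathfrak R_2)\cap\mathsf L(\mathfrak F_2),\qquad \mathsf L(\mathfrak R_2+).$$
The frames are described in Example 5. Below these four logics the type is left undetermined. The authors examine the 42 extensions of $\mathsf H_3\mathsf B_2$, find a few isolated finitary logics among them, and suggest that most intermediate logics are nullary.

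We describe the good logics, hereditary or not, directly by their frames. Our results are as follows.

1) Suppose that $\mathsf L$ has finite width, or that its frames branch only at points of depth at most three. Then unification in $\mathsf L$ is good if $\mathsf L$ has the unfolding property, and nullary otherwise (Theorem 16). This covers all tabular logics, all extensions of $\mathsf H_3$, and all the hereditary finitary logics of [4].

2) Each half of this theorem holds more widely. The unfolding property is sufficient for all finitely axiomatizable logics of finite depth (Theorem 9). It is necessary for all logics of bounded branching (Theorem 12), and its first level is necessary for every intermediate logic (Theorem 14). The last two results do not assume Kripke completeness.

3) The type of a logic of width at most $n$ can be computed from its frames of depth at most $n+2$. The good logics of this width form finitely many intervals (Corollary 17).

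4) Only countably many of the continuum of extensions of $\mathsf H_3$ are not nullary, whereas continuum many extensions of $\mathsf H_4$ are finitary (Corollaries 18 and 19).

5) The logic of a random finite frame is nullary with probability tending to $1$ (Corollary 20). This gives the suggestion of [4] a precise form and a proof.

The conjecture in [4] that no intermediate logic has infinitary unification is not settled here. We do not use the locally tabular case of it stated there.

The pigeonhole arguments of [4], and Ghilardi's theorem that a finitary logic with the frame $\mathfrak G_3$ also has the frame $\mathfrak G_2$ [9, Theorem 9], are the prototypes of our necessary condition. Other ideas come from the theory of homomorphism dualities. Sparse structures of large chromatic number are used to obtain tree obstructions in [7, 13], and finite duals of regular families of forests are constructed in [6]. Theorem 14 is close in spirit to a theorem of Maróti and Zádori [12] on reflexive digraphs.

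## 2. Basic Concepts.

### 2.1. Intermediate Logics.

By a logic we mean a consistent intermediate logic. We write $\mathsf{Fm}^k$ for the formulas in $x_1,\dots,x_k$, and $\mathsf L\oplus A$ for the least logic containing $\mathsf L$ and $A$. The axioms $\mathsf H_n$, $\mathsf B_n$ and $\mathsf{BW}_n$ bound the depth, the branching and the width of rooted frames by $n$.

In a poset, put ${\uparrow}x=\{y:y\ge x\}$ and ${\Uparrow}x={\uparrow}x\setminus\{x\}$. The *depth* $d(x)$ is the greatest size of a chain in ${\uparrow}x$. Points of depth $1$ are *end elements*. The points of $P$ of depth at most $j$ form an upset $P^{\le j}$, and $P^{<j}$ is defined similarly. We obtain $+P$ by adding a new root to $P$, and $P+$ by adding a new top.

A *p-morphism* is a map with $f({\uparrow}x)={\uparrow}f(x)$ for all $x$; it need not be onto. An *image* always means a p-morphic image. If $f$ and $g'\circ f$ are p-morphisms and $f$ is onto, then $g'$ is a p-morphism.

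An *$\mathsf L$-poset* is a finite poset validating $\mathsf L$, and an *$\mathsf L$-frame* is a rooted $\mathsf L$-poset. Upsets and images of $\mathsf L$-posets are $\mathsf L$-posets. So is any finite poset covered by upsets which are $\mathsf L$-posets. We say that $\mathsf L$ has *width at most $n$* if no $\mathsf L$-frame contains an antichain of $n+1$ points. All extensions of $\mathsf{BW}_n$ have this property.

Let $M_k$ be the canonical model of $\mathsf L$ in $k$ variables, whose points are the prime $\mathsf L$-theories in $\mathsf{Fm}^k$. We use the following standard facts; see [1].

- **(C1)** A formula of $\mathsf{Fm}^k$ belongs to $\mathsf L$ iff it is true throughout $M_k$. Every point refuting a formula lies below a maximal point refuting it.
- **(C2)** Each $M_k^{\le j}$ is finite, and a point of infinite depth sees points of every finite depth. Every finite upset of $M_k$ is defined by a formula, and is therefore an $\mathsf L$-poset.
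- **(C3)** For a $k$-model on an $\mathsf L$-poset $P$, the map sending each point to its theory is a p-morphism $P\to M_k$.
- **(C4)** A substitution $\sigma\colon\{x_1,\dots,x_n\}\to\mathsf{Fm}^k$ induces the p-morphism $\sigma^*\colon M_k\to M_n$, $x\mapsto\sigma^{-1}(x)$, which determines $\sigma$ up to $\mathsf L$-equivalence. We have $(\alpha\circ\tau)^*=\tau^*\circ\alpha^*$. If $M_k$ is finite, every p-morphism $M_k\to M_n$ has this form.

We also use two classical theorems from [1]. Tabular logics are finitely axiomatizable. By Jankov's theorem, a logic omits a finite rooted frame $\mathfrak F$ iff it contains the characteristic formula $\chi(\mathfrak F)$; and for a class $\mathbf F$ of finite frames, the $\mathsf L(\mathbf F)$-frames are the images of rooted upsets of members of $\mathbf F$.

### 2.2. The Problem of Unification.

Unifiers of $A$ are defined on the variables of $A$. We write $\tau\preccurlyeq\sigma$ if $\alpha\circ\tau$ is $\mathsf L$-equivalent to $\sigma$ for some $\alpha$. A set $\Sigma$ of unifiers is *complete* if every unifier $\sigma$ satisfies $\tau\preccurlyeq\sigma$ for some $\tau\in\Sigma$. Call a unifier $\tau$ *maximal* if $\tau'\preccurlyeq\tau$ implies $\tau\preccurlyeq\tau'$ for every unifier $\tau'$.

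**Lemma 1.** *If $A$ has a minimal complete set of unifiers, then for each unifier $\sigma$ of $A$ there is a maximal unifier $\tau\preccurlyeq\sigma$.*

*Proof.* Take $\tau\preccurlyeq\sigma$ in that set. If $\tau'\preccurlyeq\tau$, take $\tau''\preccurlyeq\tau'$ in the set. Minimality gives $\tau''=\tau$. ∎

**Theorem 2** ([8, 2]). *A logic with good unification is unitary iff it contains $\mathsf{KC}$, that is, iff it omits the two-pronged fork $\mathfrak F_2$.*

## 3. Canopies and Foldings.

A *canopy* of $\mathsf L$ is a non-empty finite poset $U$ without a root such that $+U$ is an $\mathsf L$-frame. A *canopy in* a poset $P$ is an upset of $P$ which is a canopy.

**Lemma 3.**

(i) *An image of a canopy is rooted or is a canopy.*

(ii) *Every canopy in $M_k$ equals ${\Uparrow}x$ for some $x\in M_k$.*

(iii) *If all canopies have depth at most $d$, then $\mathsf L$ is locally tabular.*

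*Proof.* (i) A p-morphism of $U$ onto $V$ extends to one of $+U$ onto $+V$.

(ii) Add a root at which all variables are false, and apply (C3). The root is not sent into the canopy, since the canopy has no root.

(iii) If $x\in M_k$ has finite depth greater than $d+1$, then ${\Uparrow}x$ has a root. This root satisfies more variables than $x$, for otherwise the two points would have the same theory. Hence finite depths in $M_k$ do not exceed $d+k+1$, and $M_k$ is finite by (C2). ∎

A *$j$-folding* is an onto p-morphism $h\colon G\to U$ of finite posets which identifies only points of depth $j$. It preserves depth, and $h(y)=h(y')$ implies ${\Uparrow}y={\Uparrow}y'$. Conversely, identifying points of depth $j$ which have the same strict upset gives a $j$-folding. We call $h(x)$ the *label* of $x$.

An *$h$-tree* is built as follows. Take disjoint copies of $G$, indexed by the nodes of a finite tree, and identify the part $G^{<j}$ in all of them. Then, for each edge of the tree, either do nothing, or identify one point of depth $j$ in the first copy with a point of the same label in the second.

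Equivalently, the copies can be listed so that each shares with its predecessors, outside $G^{<j}$, at most one point, and this point has depth $j$. Hence any non-empty subfamily of the copies forms an $h$-tree. Removing a node $G_0$ from the tree divides the other copies into *branches at $G_0$*. Outside $G^{<j}$, a branch shares at most one point with $G_0$, its *attaching point*. Distinct branches meet only inside $G_0$.

The copies are upsets, so an $h$-tree is an $\mathsf L$-poset whenever $G$ is one. The labels define a p-morphism of the $h$-tree onto $U$. A set of labelled points is *full* if every element of $U$ occurs in it as a label.

**Definition 4.** A logic $\mathsf L$ has the *unfolding property at level $j$* if, for every $j$-folding $h$ of an $\mathsf L$-poset onto a canopy, there is a full canopy in some $h$-tree. It has the *unfolding property* if this holds at every level.

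Note that the condition is automatic when $j$ is the depth of the canopy $U$. The identified points are then minimal, so $U$ is isomorphic to a full upset of $G$.

**Example 5.** Let $\mathfrak L_n$ be the $n$-element chain. Put $\mathfrak F_2=+(\mathfrak L_1\sqcup\mathfrak L_1)$, $\mathfrak R_2=\mathfrak F_2+$, $\mathfrak G_3=+(\mathfrak L_2\sqcup\mathfrak L_1)$ and $\mathfrak G_2=+(\mathfrak F_2\sqcup\mathfrak L_1)$. Let $\mathfrak C_5$ consist of a root below two forks which share one end element.

(i) Fold $\mathfrak F_2\sqcup\mathfrak L_1$ onto $\mathfrak L_2\sqcup\mathfrak L_1$. Every full upset of an $h$-tree has at least four points, while the canopies of $\mathsf L(\mathfrak G_3)$ have at most three. So this logic lacks the unfolding property. Identifying all end elements of $\mathfrak F_2\sqcup\mathfrak F_2$ shows the same for $\mathsf L(\mathfrak R_2)\cap\mathsf L(\mathfrak F_2)$. Adding a top to these two foldings gives failures at level $2$ for $\mathsf L(\mathfrak G_3+)$ and $\mathsf L(\mathfrak R_2+)$.

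(ii) The logic $\mathsf H_d\mathsf B_n$ has the unfolding property. In a single copy of $G$, take the upset generated by one preimage of each minimal point of $U$.

(iii) The logic $\mathsf L(\mathfrak C_5)$ has it too. In a canopy of depth $2$, the two minimal points see a common end element $u$. Choose their preimages in two copies of $G$, and glue the copies at points labelled $u$ above these preimages.

## 4. Locally Tabular Logics.

Throughout this section, all canopies of $\mathsf L$ have depth at most $d$, and one of the following cases holds.

- **(A)** $\mathsf L\oplus\mathsf H_{d+1}$ is finitely axiomatizable.
- **(B)** $d=2$.

By Lemma 3, all the models $M_k$ are finite.

### 4.1. Forbidden Images.

A *forest* is a non-empty finite poset of depth at most $2$ whose comparability graph has no cycles.

**Lemma 6.** *In every infinite sequence of forests, some term is an image of a later term.*

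*Proof.* Apply Kruskal's theorem [11] for labelled trees, together with Higman's lemma. We obtain a term $V$, a later term $V'$, and a depth-preserving topological embedding $\varepsilon$ of the graph of $V$ into that of $V'$, sending distinct components into distinct components. Thus $\varepsilon(c)$ lies on the path from $\varepsilon(a)$ to $\varepsilon(b)$ iff $c$ lies on the path from $a$ to $b$.

Below, $u$ ranges over the points of $V$ of depth $2$, and $w$ over its end elements. Delete all points $\varepsilon(u)$ from $V'$. Each remaining component $C$ is an upset and contains at most one $\varepsilon(w)$.

If $C$ contains $\varepsilon(w)$, then $C$ is adjacent to $\varepsilon(u)$ exactly when $u<w$. Send $C$ to $w$. Otherwise $C$ is adjacent to at most one $\varepsilon(u)$. Send it to an end element above this $u$, or to any end element if there is no such $u$. Finally send $\varepsilon(u)$ to $u$. This is a p-morphism of $V'$ onto $V$. ∎

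In case (A), let $\mathbf T$ be the class of non-empty $\mathsf L$-posets of depth at most $d$. In case (B), let it be the class of $\mathsf L$-posets which are forests.

**Lemma 7.** *There is a finite set $\mathbf N$ of finite posets such that, for $V\in\mathbf T$, the poset $+V$ is an $\mathsf L$-frame iff $V$ has no image in $\mathbf N$.*

*Proof.* In case (A), let $B\in\mathsf{Fm}^l$ axiomatize $\mathsf L\oplus\mathsf H_{d+1}$. Let $\mathbf N$ consist of the upsets $W$ of $M_l$ for which $+W$ is not an $\mathsf L$-frame. If $V$ has an image in $\mathbf N$, then $+V$ is not an $\mathsf L$-frame. Conversely, if $+V$ is not an $\mathsf L$-frame, some valuation on it refutes $B$. Let $W$ be the image of $V$ in $M_l$ given by (C3). Then $+W$ refutes $B$ and validates $\mathsf H_{d+1}$, so $W\in\mathbf N$.

In case (B), take the forests $W$ which are minimal, with respect to images, among those for which $+W$ is not an $\mathsf L$-frame. There are finitely many by Lemma 6. ∎

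### 4.2. A Sufficient Condition for Finitary Unification.

The next lemma shrinks a poset to bounded size without creating essentially new canopies.

**Lemma 8.** *Let $\mathsf L$ have the unfolding property. Let $Q$ be an $\mathsf L$-poset of depth at most $d$, and $g\colon Q\to X$ a p-morphism into a finite poset. Then $g$ factors through an image $P$ of $Q$ such that:*

(i) *$|P|$ is bounded by a function of $|X|$ depending only on $\mathsf L$;*

(ii) *if the image in $X$ of a canopy in $P$ is not rooted, then it is also the image of a canopy in $Q$.*

*Proof.* We construct $j$-foldings $Q_{j-1}\to Q_j$ for $j=1,\dots,d$, starting with $Q_0=Q$. The map $g$ will factor through each $Q_j$, and we write $g$ for all the induced maps. We ensure that $|Q_j^{\le j}|$ is bounded, and that (ii) holds for $Q_j$ in place of $P$ and $Q_{j-1}$ in place of $Q$. Then $P=Q_d$ is as required.

The step $j=2$ of case (B) is immediate. Identify the points of depth $2$ which have the same strict upset and the same value of $g$. Any upset of $Q_2$ is then isomorphic to an upset of $Q_1$ with the same image in $X$. So from now on we assume $j=1$ in case (B).

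Put $S=Q_{j-1}^{<j}$; its size is already bounded. A *piece* is a poset $T\in\mathbf T$ with a depth-preserving p-morphism $f\colon T\to Q_{j-1}$ which is injective on $T^{<j}$. We regard $T^{<j}$ as a subset of $S$. For $t\in T$ of depth $j$, the *profile* of $(T,f,t)$ consists of $T^{<j}$, the set $gf(T)$, and the set of all quadruples
$$\bigl(K,\ \varphi{\restriction}T^{<j},\ \varphi(t),\ \varphi(T)\bigr),\qquad K\in\mathbf N,\quad \varphi\colon T\to K\text{ a p-morphism}.$$
We say that this profile *occurs at* $f(t)$. The number of possible profiles is bounded in terms of $|S|$, $|X|$ and $\mathbf N$.

For points of depth $j$, put $y\sim y'$ if ${\Uparrow}y={\Uparrow}y'$, $g(y)=g(y')$, and the same profiles occur at $y$ and $y'$. Let $Q_j=Q_{j-1}/{\sim}$. Then $|Q_j^{\le j}|$ is bounded.

Let $W$ be a canopy in $Q_j$ with $g(W)$ not rooted. In case (A), let $G$ be its preimage in $Q_{j-1}$. In case (B), let $G$ be the disjoint union of the sets ${\uparrow}q$, for $q$ in that preimage. In either case $G$ is a piece, and the natural map $h\colon G\to W$ is a $j$-folding. Take a full canopy $V$ in an $h$-tree. Its non-empty intersections with the copies of $G$ are pieces $(T_1,f_1),\dots,(T_s,f_s)$, and the following conditions hold.

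1. $V$ is the union of the upsets $T_i$, which are amalgamated over $S$.
2. Outside $S$, each $T_i$ shares at most one point with its predecessors. Such a point has depth $j$, and its values under the various maps $f_i$ are $\sim$-equivalent.
3. $\bigcup_i gf_i(T_i)=g(W)$, and $V$ has no image in $\mathbf N$.

We reduce $s$ while preserving these conditions. If $T_s$ shares no point outside $S$ with its predecessors, unite it with $T_1$.

Otherwise $T_s$ shares a point $t$ with some earlier $T_i$. Since $f_s(t)\sim f_i(t)$, there is a triple $(T',f',t')$ with the profile of $(T_s,f_s,t)$ and with $f'(t')=f_i(t)$. Replace $T_s$ by a fresh copy of $T'$, amalgamated over $S$, and identify $t'$ with $t$. Then $T_i\cup T'$ is a single piece. (In case (B), gluing two forests at one point gives a forest.)

The image in $X$ has not changed. Suppose that the new poset had a p-morphism $\varphi$ onto some $K\in\mathbf N$. By equality of profiles, there would be a p-morphism $T_s\to K$ with range $\varphi(T')$ which agrees with $\varphi$ on $T_s^{<j}$ and at $t$. Together with the restriction of $\varphi$ to the other pieces, it would map $V$ onto $K$, contrary to condition 3.

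We end with a single piece $(T,f)$. By Lemma 7, $+T$ is an $\mathsf L$-frame. Since $gf(T)=g(W)$ is not rooted, $f(T)$ is a canopy in $Q_{j-1}$ with the required image. ∎

**Theorem 9.** *Under (A) or (B), a logic with the unfolding property has good unification. In particular, this holds for finitely axiomatizable logics of finite depth.*

*Proof.* Let $\sigma$ be a unifier of $A\in\mathsf{Fm}^n$ with values in $\mathsf{Fm}^k$. Put $Q=M_k$, and let $X$ be the upset of $M_n$ on which $A$ is true. Then $\sigma^*$ maps $Q$ into $X$. We shall find a unifier $\tau\preccurlyeq\sigma$ whose number of variables is bounded independently of $\sigma$. By local tabularity, this suffices.

We first note how to form a common refinement. Let $g\colon Q\to Y$ and $\pi\colon Q'\to P$ be p-morphisms into finite posets, where $Q'$ is an upset of $Q$. The upsets $g^{-1}({\uparrow}y)$ and $\pi^{-1}({\uparrow}p)$ define a valuation on $Q$. By (C3) we obtain an image of $Q$ which is an upset of $M_{|Y|+|P|}$, and through which both maps factor.

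Let $P_0$ be the common refinement of $\sigma^*$ and the depth function on $Q^{\le d+1}$, viewed as a p-morphism into a chain. Given $P_i$, apply Lemma 8 to $Q^{\le d}\to P_i$. Let $P_{i+1}$ be the common refinement of the resulting quotient map and $Q\to P_i$. We obtain a factorization of $\sigma^*$,
$$Q\to P_{d+1}\to\dots\to P_1\to P_0\to X,$$
in which $P_{d+1}$ is an upset of some $M_m$, with $m$ bounded independently of $\sigma$.

By the choice of $P_0$, points of depth greater than $d$ keep this property in every $P_i$. Hence a canopy in $P_{i+1}$ lies in the image of $Q^{\le d}$. Lemmas 8 and 3(ii) give:

$(\ast)$ *The image in $P_i$ of a canopy in $P_{i+1}$ is rooted, or is the image of ${\Uparrow}q$ for some $q\in Q$.*

For $i=0,\dots,d+1$ we now define p-morphisms
$$t_i\colon P_{d+1}\cup M_m^{\le i}\to P_{d+1-i}$$
extending the given maps on $P_{d+1}$. Let $t_0$ be the identity. Given $t_i$, compose it with the map into $P_{d-i}$, and consider a point $x\notin P_{d+1}$ of depth $i+1$. The set $t_i({\Uparrow}x)$ is empty, rooted, or a canopy. By $(\ast)$, its image in $P_{d-i}$ is empty, rooted, or the image of some ${\Uparrow}q$. Send $x$, respectively, to an end element, to the root, or to the image of $q$. This defines $t_{i+1}$.

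For each remaining point $x$ of $M_m$, the set ${\Uparrow}x$ has depth greater than $d$ and is therefore rooted. By induction on depth, give $x$ the same value as the root of ${\Uparrow}x$.

We have obtained a p-morphism $M_m\to P_0\to X$ through which $\sigma^*$ factors. By (C4) it equals $\tau^*$ for a unifier $\tau\preccurlyeq\sigma$ in $m$ variables. ∎

## 5. Unification Types.

### 5.1. Nullary Unification.

Here $\mathsf L$ is an arbitrary logic. Fix a canopy $U$ and variables $p_u$, for $u\in U$. Making $p_u$ true exactly on ${\uparrow}u$ identifies $U$ with an upset of the canonical model in these variables. Let $\Delta$ define this upset. Put
$$I=\bigvee_u p_u,\qquad J_u=\bigvee\{p_v:v\not\le u\},$$
$$A_U=(I\to\Delta)\land\Bigl(\bigwedge_u\bigl((I\to J_u)\to I\bigr)\to I\Bigr).$$

For a substitution $\tau$ with values in $\mathsf{Fm}^m$, let $Z_\tau$ be the upset of $M_m$ on which $\tau(I)$ is true. The first conjunct is unified iff $\tau^*(Z_\tau)\subseteq U$. In that case we call $\tau^*(x)$ the *label* of $x\in Z_\tau$. A point $x\in M_m$ is *bad* for $\tau$ if ${\Uparrow}x$ is a full subset of $Z_\tau$.

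**Lemma 10.** *A unifier $\tau$ of $I\to\Delta$ unifies $A_U$ iff it has no bad point.*

*Proof.* The formula $\tau(I\to J_u)$ fails at $x$ iff $x$ sees a point labelled $u$. A bad point lies outside $Z_\tau$, because $U$ has no root. It therefore refutes the second conjunct of $\tau(A_U)$.

Conversely, if that conjunct fails, then by (C1) its antecedent is true at a maximal point $x$ outside $Z_\tau$. Every $\tau(I\to J_u)$ fails at $x$, so $x$ is bad. ∎

**Lemma 11.** *Let $h\colon G\to U$ be a folding of an $\mathsf L$-poset onto a canopy, and let $T$ be an $h$-tree containing no full canopy. Suppose that for each $N$ there is a finite labelled poset $\Omega$, covered by upsets which are labelled copies of $G$, such that:*

(a) *for every colouring of $\Omega$ with $N$ colours, there is a copy in which points with equal labels have equal colours;*

(b) *if $V$ is a non-empty upset of $\Omega$ and $+V$ is an $\mathsf L$-frame, there is a p-morphism $f\colon V\to T$ such that every label occurring in $V$ occurs in $f(V)$.*

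*Then $\mathsf L$ has nullary unification.*

The map $f$ in (b) is not required to preserve labels.

*Proof.* Embed $T$ as an upset of a canonical model, using one variable for each principal upset. Let $\sigma(p_u)$ define the set of points of $T$ whose label is at least $u$. Then $Z_\sigma=T$, with the given labels. A bad point would give a full canopy in $T$, so $\sigma$ unifies $A_U$.

Suppose that $\mathsf L$ is not nullary. By Lemma 1 there is a maximal unifier $\tau\preccurlyeq\sigma$, say in $x_1,\dots,x_m$. By (C4) there is a label-preserving p-morphism $T\to Z_\tau$. Let $N$ be the number of points of $M_m$ whose depth is at most that of $U$, and take the corresponding $\Omega$.

Add new variables $r_w$, for $w\in\Omega$, and let $M$ be the canonical model in all the variables. Embed $\Omega$ in $M$ by making each $x_i$ false and $r_w$ true exactly on ${\uparrow}w$. Put $R=\neg\bigvee_w r_w$. Let $\Theta_u$ define the set of points of $\Omega$ whose label is at least $u$, and put
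$$\tau'(p_u)=(R\land\tau(p_u))\lor\Theta_u.$$
Substituting $\bot$ for all $r_w$ shows that $\tau'\preccurlyeq\tau$. The set $Z_{\tau'}$ is the disjoint union of $\Omega$ and the upset $Z$ defined by $R\land\tau(I)$. On $Z$ the substitution $\tau'$ agrees with $\tau$, and on $\Omega$ it gives the prescribed labels. Hence $\tau'$ unifies $I\to\Delta$.

Suppose that $x$ is bad for $\tau'$. Write ${\Uparrow}x=V_1\sqcup V_2$, with $V_1\subseteq Z$ and $V_2\subseteq\Omega$. If $V_2$ is non-empty, collapse $V_1$ to an end element of $V_2$. This maps ${\uparrow}x$ p-morphically onto $+V_2$, and the preimage of every upset is definable in ${\uparrow}x$. Hence $+V_2$ is an $\mathsf L$-frame. By (b), there is a p-morphism $f\colon V_2\to Z_\tau$ whose range carries all the labels of $V_2$. If $V_2$ is empty, let $f$ be empty.

Let $\Xi_i$ define the finite upset $\{w\in V_2:x_i\in f(w)\}$, and put $\alpha(x_i)=(R\land x_i)\lor\Xi_i$. Then $\alpha\circ\tau$ agrees with $\tau'$ on $V_1$, and $\alpha^*$ agrees with $f$ on $V_2$. Thus $x$ is bad for $\alpha\circ\tau$. This is impossible, since $\alpha\circ\tau$ unifies $A_U$.

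So $\tau'$ is a unifier, and maximality gives $\tau\preccurlyeq\tau'$. Hence there is a label-preserving p-morphism $\Omega\to Z_\tau$. It takes at most $N$ values, because p-morphisms do not increase depth. By (a), its restriction to some copy of $G$ factors through $h$. Thus $Z_\tau$ contains a full upset isomorphic to $U$. Lemma 3(ii) now gives a bad point for $\tau$, a contradiction. ∎

**Theorem 12.** *Suppose that every canopy of $\mathsf L$ has at most $b$ minimal points. If $\mathsf L$ is not nullary, then it has the unfolding property.*

*Proof.* We may assume $b\ge2$. Suppose that the property fails for a $j$-folding $h\colon G\to U$. Let $Y$ be the set of points of $G$ of depth $j$; necessarily $|Y|\ge2$. Up to isomorphism there are finitely many $h$-trees with at most $b$ copies. Their union over $G^{<j}$ is an $h$-tree $T$.

Fix $N$. By the theorem of Erdős and Hajnal [5], there is a finite $|Y|$-uniform hypergraph with no cycle of length at most $b$ and with chromatic number greater than $(N+1)^{|U|}$. For each edge $e$, fix a bijection $y\mapsto e_y$ of $Y$ onto $e$. Form a copy $G_e$ of $G$ in which $y\in Y$ is the pair $(e_y,h(y))$. All copies share $G^{<j}$, and their points of depth greater than $j$ are distinct. Let $\Omega$ be their union.

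Given an $N$-colouring of $\Omega$, colour each vertex $v$ of the hypergraph by the partial function sending $u$ to the colour of $(v,u)$. A monochromatic edge gives (a).

An upset $V$ as in (b) has at most $b$ minimal points, so it lies in the union of at most $b$ copies. The corresponding edges contain no cycle. They can therefore be listed so that each meets the union of its predecessors in at most one vertex. Thus these copies form an $h$-tree, which embeds in $T$. This gives (b), and Lemma 11 applies. ∎

Without a bound on branching, the upset $V$ may contain long cycles. At level $1$ we can remove them by collapsing whole copies to end elements.

Let $y\ne y'$ be end elements of a poset $W$. A *line* of copies $W_1,\dots,W_r$ of $W$ is obtained by identifying the point $y'$ of $W_i$ with the point $y$ of $W_{i+1}$, for each $i<r$. Its *junctions*, numbered $0,\dots,r$, are the successive copies of $y$ and $y'$.

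**Lemma 13.** *Let $\mathsf L$ be non-nullary, and let $W$ be an $\mathsf L$-poset. Suppose that identifying its end elements $y,y'$ gives a canopy $U$. Then the line of $r=|U|$ copies of $W$ contains a canopy which maps onto $U$ under the labelling.*

*Proof.* We verify (a) and (b) of Lemma 11, with this line as $T$. Consider the increasing $(r+1)$-tuples $s$ from a large finite set of integers. Put $s^-=(s_1,\dots,s_r)$ and $s^+=(s_2,\dots,s_{r+1})$. Let $\Omega$ be the union of copies $W_s$, in which $y=s^-$ and $y'=s^+$, and which are otherwise disjoint. Ramsey's theorem gives (a).

For (b), choose a set $S$ of at most $r$ tuples such that each label of $V$ occurs in $V\cap W_s$ for some $s\in S$. We seek an integer-valued function $\pi$ on $r$-tuples such that
$$0\le\pi(s^+)-\pi(s^-)\le1\ \text{ for all }s,\qquad \pi(s^+)-\pi(s^-)=1\ \text{ for }s\in S.\tag{1}$$

Give a *forward* step $s^-\to s^+$ weight $1$ if $s\in S$, and weight $0$ otherwise. Give a *backward* step $s^+\to s^-$ weight $-1$. If no simple cycle has positive weight, then the greatest weight of a walk ending at $v$ defines a solution $\pi(v)$ of (1).

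A simple cycle with $a$ forward and $b$ backward steps has weight at most $\min(a,r)-b$. So suppose that $b<r$ and $b<a$. Choose the starting tuple $v$ so that each final segment of the cycle has at least as many forward as backward steps. For this it suffices to end where the running excess of forward steps is greatest.

Follow the cycle with a pointer $p$, initially $1$, into the current tuple.

- At a backward step, increase $p$ by $1$. The indicated entry is unchanged.
- At a forward step with $p>1$, decrease $p$ by $1$. The entry is unchanged.
- At a forward step with $p=1$, keep $p$. The entry increases.

Throughout, $p\le b+1\le r$. By the choice of $v$, the pointer ends at $1$. Hence the third case occurs $a-b>0$ times, and $v_1<v_1$. This contradiction shows that (1) has a solution.

Replace $\pi(v)$ by the number of elements of $\{\pi(s^+):s\in S\}$ which are at most $\pi(v)$. This preserves (1) and puts all values in $\{0,\dots,r\}$. If $\pi(s^+)=\pi(s^-)+1$, map $W_s$ identically onto $W_{\pi(s^+)}$. Otherwise collapse $W_s$ to the junction $\pi(s^-)$. We obtain a p-morphism $\Omega\to T$ which preserves labels on each $W_s$ with $s\in S$. This gives (b). ∎

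**Theorem 14.** *Every non-nullary intermediate logic has the unfolding property at level $1$.*

*Proof.* Let $h\colon G\to U$ be a $1$-folding of an $\mathsf L$-poset onto a canopy. We use induction on $|G|-|U|$, the case $0$ being trivial. Factor $h$ through a poset $G'$ obtained by identifying two end elements $y,y'$ of $G$.

A *mixed tree* is built like an $h$-tree, except that each copy may be of $G$ or of $G'$. A *configuration* consists of:

- a mixed tree, with one copy chosen as the root of its index tree;
- a full canopy $V$ in it;
- for each $u\in U$, a point $v_u\in V$ labelled $u$, and a copy $K_u$ containing it.

Configurations exist by the induction hypothesis for $G'$. The *weight* $w(K)$ of a copy $K$ is the number of $u$ for which $K_u$ is $K$ or a descendant of $K$. Choose a configuration minimizing the sum of $w(K)^2$ over the copies of $G'$.

Suppose that this sum is positive. Choose a copy $K$ of $G'$ of positive weight which has no copy of $G'$ among its proper ancestors, and make it the root. The weights of the other copies of $G'$ do not change. Replace $K$ by a copy of $G$, attaching at $y$ whatever was attached at the identified point. Call the new mixed tree $T^\circ$, and let $W$ be the preimage of $V$ in it.

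If the identified point is not in $V$, then $W\cong V$ gives a configuration with a smaller sum. Otherwise Lemma 13 gives a canopy $V'$, in a line of copies of $W$, which maps onto $V$. Regard $V'$ as an upset of the corresponding line of copies of $T^\circ$, extended by one further copy. This line is a mixed tree: join the roots of the successive index trees in a path, and take the first as the new root.

For each $u$, choose $v'_u\in V'$ over $v_u$, and a duplicate of $K_u$ containing it. (The further copy ensures that each junction in $V'$ is the point $y$ of some $T^\circ$.) The copy $K$ no longer contributes to the sum. For any other copy $K'$ of $G'$, the weights of its duplicates add up to $w(K')$, so their squares add up to at most $w(K')^2$. The sum has again decreased, a contradiction.

Thus all copies of $G'$ have weight $0$. Each maximal subtree of copies of weight $0$ meets the remaining copies in at most one end element. Collapse its part of $V$ to that element if it belongs to $V$, and otherwise to any end element of $V$ in the remaining copies. This maps $V$ onto its intersection with the copies of positive weight. These copies form an $h$-tree, and the intersection contains every $v_u$. It is therefore a full canopy. ∎

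### 5.2. The Classification.

To apply Theorem 9 to logics of finite width, we need a bound on the depth of canopies.

**Lemma 15.** *If $\mathsf L$ has the unfolding property and a canopy of depth $d$, then some $\mathsf L$-frame contains an antichain of $d$ points.*

*Proof.* For $1\le k\le d$, let $E(d,k)$ consist of a chain $c_d<\dots<c_1$ and a further minimal point $e$ with ${\Uparrow}e=\{c_1,\dots,c_{k-1}\}$.

Each canopy of depth $d$ maps onto some $E(d,k)$. Indeed, fix a point of depth $d$, send another minimal point to $e$, and send every remaining point $x$ to $c_{d(x)}$. Identifying two adjacent points of the chain shows that
$$E(d,k)\text{ maps onto }E(d-1,k)\text{ if }k<d,\quad\text{and onto }E(d-1,k-1)\text{ if }k\ge3.\tag{2}$$

Let $D(k,k)$ be a chain of $k$ points. Let $D'(i,k)$ be $D(i,k)$ with one new minimal point $e$ of depth $k$, and put $D(i+1,k)=+D'(i,k)$. Then $D(i,k)$ has depth $i$. It has $i-k+1$ points of depth $k$, and one point of each other depth. If $i>k$, its point of depth $k+1$ sees two points of depth $k$.

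*Claim 1. If $E(d,k)$ is a canopy, then $D(i,k)$ is an $\mathsf L$-frame for $k\le i\le d+1$.*

For $i\le k+1$ this follows from (2). Suppose that $D=D(i,k)$ is an $\mathsf L$-frame, where $k<i\le d$. Identifying its points of depth $k$ gives a $k$-folding $h\colon D'(i,k)\to E(i,k)$. A full canopy $V$ in an $h$-tree contains the part $D$ of some copy $G_0$.

Fix this part, and send all points labelled $e$ to $e$. Send the other points of each branch at $G_0$ to its attaching point, if this exists and lies in $D$. Otherwise send them to a fixed point of $D$ of depth $k$. Since points labelled $e$ are minimal, this is a p-morphism of $V$ onto $D'(i,k)$. Hence $D(i+1,k)$ is an $\mathsf L$-frame.

*Claim 2. If $E(d,k)$ is a canopy and $k\ge3$, then so is $E(d,k-1)$.*

Put $j=k-1$. By (2) and Claim 1, both $D(d,j)$ and $D(k,j)$ are $\mathsf L$-frames. Let $G$ be their union, in which only the points of depth less than $j$ are shared. Identifying all points of depth $j$ gives a $j$-folding $h\colon G\to E(d,k)$. A full canopy $V$ in an $h$-tree contains the part $D(d,j)$ of a copy $G_1$ and the part $D(k,j)$ of a copy $G_2$.

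In each of these parts, the point of depth $k$ sees two points of depth $j$. Choose one from each pair, $y_1$ and $y_2$. If $G_1\ne G_2$, avoid in each copy the attaching point of the branch containing the other copy. Then no point sees both $y_1$ and $y_2$.

Define a map $V\to E(d,j)$ as follows. Send $x\le y_2$ to $e$. Send $x\le y_1$ to $c_{j-1+l}$, where $l$ is the greatest size of a chain from $x$ to $y_1$. Send any other $x$ to $c_{\min(d(x),j-1)}$. This is a p-morphism. It is onto, since the root of $D(d,j)$ goes to $c_d$. The claim follows.

By Claim 2, $E(d,k)$ is a canopy for some $k\le2$. By Claim 1, $D(d+1,k)$ is an $\mathsf L$-frame. It has $d+2-k\ge d$ points of depth $k$. ∎

**Theorem 16.** *Suppose that $\mathsf L$ has finite width, or that all its canopies have depth at most $2$. The following conditions are equivalent:*

(i) *unification in $\mathsf L$ is unitary or finitary;*

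(ii) *unification in $\mathsf L$ is not nullary;*

(iii) *$\mathsf L$ has the unfolding property.*

*When they hold, unification is unitary iff $\mathsf{KC}\subseteq\mathsf L$.*

*Proof.* The implication (i)⇒(ii) is trivial, and the last assertion is Theorem 2.

Let $\mathsf L$ have width at most $n$. Then (ii)⇒(iii) by Theorem 12. If (iii) holds, all canopies have depth at most $n$ by Lemma 15. The logic $\mathsf L\oplus\mathsf H_{n+1}$ is locally tabular and has only finitely many finite rooted frames. Hence it is tabular and finitely axiomatizable. Case (A) of Theorem 9 gives (i).

Now let all canopies have depth at most $2$. The unfolding property at levels $j\ge2$ is then automatic, so (ii)⇒(iii) by Theorem 14. Case (B) of Theorem 9 gives (iii)⇒(i). ∎

**Corollary 17.** *The unification type of a logic of width at most $n$ can be computed from $n$ and the finite list of its frames of depth at most $n+2$. In particular, the type of $\mathsf{BW}_n\oplus A$ is computable from $n$ and $A$. The non-nullary extensions of $\mathsf{BW}_n$ are locally tabular and form finitely many intervals, each with a tabular greatest element.*

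*Proof.* By (2), there is a canopy of depth greater than $n$ iff some $E(n+1,k)$ is a canopy. In that case $\mathsf L$ is nullary, by Lemma 15 and Theorem 16.

Otherwise $\mathsf L$ is locally tabular, and each canopy has at most $n^2$ points, at most $n$ of them minimal. In Definition 4 we may replace $G$ by the upset generated by one preimage of each minimal point of $U$. Thus it suffices to consider $|G|\le n^3$. A canopy in an $h$-tree lies in the union of at most $n$ copies. So only finitely many foldings and trees have to be examined, and only frames on the list are involved.

Finally, consider the extensions of $\mathsf{BW}_n$ with a given list $\mathbf F$. They form an interval with greatest element $\mathsf L(\mathbf F)$. Its least element is obtained by adding to $\mathsf{BW}_n$ the formulas $\chi(\mathfrak F)$, for the frames $\mathfrak F\notin\mathbf F$ of width at most $n$ and depth at most $n+2$. ∎

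### 5.3. The Number of Finitary Logics.

By a theorem of Kuznetsov (see [1]), $\mathsf H_3$ has continuum many extensions.

**Corollary 18.** *All but countably many extensions of $\mathsf H_3$ have nullary unification.*

*Proof.* Let $\mathsf L\supseteq\mathsf H_3$ be non-nullary, and let $U$ be a canopy. The disjoint union of the sets ${\uparrow}u$, for $u\in U$, has a $1$-folding $h$ onto $U$, and every $h$-tree is a forest. By Theorem 14, $U$ is an image of a canopy which is a forest. Rooted posets of depth at most $2$ are forests as well.

Hence $\mathsf L$ is determined by the forests $V$ for which $+V$ is an $\mathsf L$-frame. By Lemma 6, this class is determined by finitely many minimal forests outside it. ∎

**Corollary 19.** *Continuum many extensions of $\mathsf H_4$ have finitary unification.*

*Proof.* For $\mathsf K\supseteq\mathsf H_3$, let $\mathsf L_{\mathsf K}$ be the logic of all finite frames of depth at most $3$, together with all $+\mathfrak F$ where $\mathfrak F$ is a $\mathsf K$-frame. Its canopies are exactly the non-empty finite posets of depth at most $2$ which have no root. For any folding of $G$ onto a canopy, $G$ is itself a canopy. So $\mathsf L_{\mathsf K}$ has the unfolding property. It has the frame $\mathfrak F_2$, and is therefore finitary by Theorem 16.

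The $\mathsf L_{\mathsf K}$-frames of depth $4$ determine the $\mathsf K$-frames of depth $3$. There are only countably many possibilities for the $\mathsf K$-frames of smaller depth. Hence there are continuum many logics $\mathsf L_{\mathsf K}$. ∎

**Corollary 20.** *The proportion of partial orders $P$ on $\{1,\dots,n\}$ for which $\mathsf L(+P)$ has nullary unification tends to $1$ as $n\to\infty$.*

*Proof.* Suppose that $P$ has depth $d\ge2$ and no root, and that $\mathsf L(+P)$ is not nullary. We show that the comparability graph between the points of depths $d$ and $d-1$ has no cycle.

Form $G$ from $P$ by letting each point of depth $d$ see private duplicates of its successors of depth $d-1$, instead of the originals. Principal upsets are unchanged up to isomorphism, so $G$ is an $\mathsf L(+P)$-poset. It has a $(d-1)$-folding $h$ onto $P$. In every $h$-tree, the graph between depths $d$ and $d-1$ is acyclic. By Theorem 12, some $h$-tree contains a full canopy $V$. Canopies of $\mathsf L(+P)$ have at most $|P|$ points, so $V\cong P$. This proves the assertion.

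By the theorem of Kleitman and Rothschild [10], almost every partial order on $n$ points has three levels, of sizes $(\frac14+o(1))n$, $(\frac12+o(1))n$ and $(\frac14+o(1))n$, with $(\frac1{16}+o(1))n^2$ comparable pairs between adjacent levels. An acyclic graph on at most $n$ vertices has fewer than $n$ edges. ∎

Two questions remain open here. We have not shown that the unfolding property at levels $j\ge2$ is necessary when branching is unbounded; by Theorem 9, this would extend the classification to all finitely axiomatizable logics of finite depth. Nor have we shown that it is sufficient outside cases (A) and (B). Theorem 16 is therefore not a classification of all intermediate logics.

## References

[1] A. Chagrov, M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[2] W. Dzik, Splittings of lattices of theories and unification types, *Contributions to General Algebra* 17 (2006), 71–81.

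[3] W. Dzik, S. Kost, P. Wojtylak, Finitary unification in locally tabular modal logics characterized, *Ann. Pure Appl. Logic* 173 (2022), 103072.

[4] W. Dzik, S. Kost, P. Wojtylak, Unification types and union splittings in intermediate logics, arXiv:2205.10644 (the version referred to here); *Ann. Pure Appl. Logic* 176 (2025), 103508.

[5] P. Erdős, A. Hajnal, On chromatic number of graphs and set-systems, *Acta Math. Acad. Sci. Hungar.* 17 (1966), 61–99.

[6] P. L. Erdős, D. Pálvölgyi, C. Tardif, G. Tardos, Regular families of forests, antichains and duality pairs of relational structures, *Combinatorica* 37 (2017), 651–672.

[7] T. Feder, M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction, *SIAM J. Comput.* 28 (1998), 57–104.

[8] S. Ghilardi, Unification in intuitionistic logic, *J. Symbolic Logic* 64 (1999), 859–880.

[9] S. Ghilardi, Unification, finite duality and projectivity in varieties of Heyting algebras, *Ann. Pure Appl. Logic* 127 (2004), 99–115.

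[10] D. J. Kleitman, B. L. Rothschild, Asymptotic enumeration of partial orders on a finite set, *Trans. Amer. Math. Soc.* 205 (1975), 205–220.

[11] J. B. Kruskal, Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture, *Trans. Amer. Math. Soc.* 95 (1960), 210–225.

[12] M. Maróti, L. Zádori, Reflexive digraphs with near unanimity polymorphisms, *Discrete Math.* 312 (2012), 2316–2328.

[13] J. Nešetřil, C. Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), *J. Combin. Theory Ser. B* 80 (2000), 80–97.
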